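\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\tcat}{\mathcal T}
\newcommand{\kcat}{\mathcal K}
\newcommand{\KK}{\mathsf{KK}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
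\newtheorem*{conv*}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Supports in equivariant $KK$-theory via finite coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, Dell'Ambrogio constructed a support theory in $\Spec R(G)$ on the localizing subcategory of $\KK^G$ generated by the tensor unit, and deduced that $\Spec R(G)$ is a retract of the Balmer spectrum of its compact objects. We give a short proof of this theorem. The support is defined by a single formula, in terms of $K$-theory with coefficients. Its tensor product property follows from linear algebra over a field, Bott periodicity for one-dimensional representations, and the formula for an induced character. A brief further argument shows that the retraction is a homeomorphism.
\end{abstract}

\maketitle
\tableofcontents

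\section{Introduction}

Let $G$ be a finite group and $\KK^G$ the Kasparov category of separable $G$-$\mathrm C^*$-algebras. It is tensor triangulated \cite{MN}, and the endomorphism ring of its unit $\unit=\C$ is the complex character ring $R(G)$. Write $\kcat^G\subset\tcat^G$ for the thick and the localizing subcategory generated by~$\unit$.

Put $M_\ell:=\cone(\ell\colon\unit\to\unit)$ for a prime number $\ell$, and $M_0:=\unit$. For $\fp\in\Spec R(G)$, let $\ell(\fp)$ be the characteristic of $R(G)/\fp$. We define the support of $A\in\tcat^G$ to be
\begin{equation}\label{eq:sigma}
\sigma_G(A):=\{\fp\in\Spec R(G)\mid K^G_*(M_{\ell(\fp)}\otimes A)_\fp\neq0\}.
\end{equation}
With this definition we reprove the main result of Dell'Ambrogio's paper~\cite{D}.

\begin{thm}[{\cite[Thm.\ 1.4]{D}}]\label{thm:main}
For every finite group $G$, the assignment $\sigma_G$ has the following properties, for arbitrary objects and coproducts in $\tcat^G$.
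\begin{itemize}
\item[(a)] $\sigma_G(0)=\emptyset$ and $\sigma_G(\unit)=\Spec R(G)$.
\item[(b)] $\sigma_G(A\oplus B)=\sigma_G(A)\cup\sigma_G(B)$.
\item[(c)] $\sigma_G(TA)=\sigma_G(A)$.
\item[(d)] $\sigma_G(B)\subset\sigma_G(A)\cup\sigma_G(C)$ whenever $A\to B\to C\to TA$ is exact.
\item[(e)] $\sigma_G(A\otimes B)=\sigma_G(A)\cap\sigma_G(B)$.
\item[(f)] $\sigma_G(\coprod_iA_i)=\bigcup_i\sigma_G(A_i)$.
\item[(g)] For $A\in\kcat^G$ the set $\sigma_G(A)$ is closed; in fact it equals $\Supp_{R(G)}K^G_*(A)$.
\end{itemize}
Thus $\sigma_G$ restricts to a support datum on $\kcat^G$ in the sense of \cite{B05}. The associated map $f_G\colon\Spec R(G)\to\Spc(\kcat^G)$ is a continuous section of Balmer's comparison map $\rho\colon\Spc(\kcat^G)\to\Spec R(G)$.
\end{thm}

The proof in \cite{D} first constructs localized categories $\tcat^G_\fp$, by means of countable versions of Brown representability and of Neeman's localization theorem. It then uses relative homological algebra to prove K\"unneth and universal coefficient theorems in such categories for cyclic groups. These yield residue field objects, which are assembled into a support with the help of Segal's description of $\Spec R(G)$.

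We need none of these results. Starting from \eqref{eq:sigma}, everything except (e) follows from exactness and Nakayama's lemma (\S\ref{subsec:proof}). For (e) we treat one prime $\fp$ at a time. Over a cyclic group of order invertible modulo $\fp$, a K\"unneth formula is obtained by choosing a basis of a vector space (\S\ref{subsec:kunneth}). The condition in \eqref{eq:sigma} can be tested on one such subgroup of $G$ (\S\ref{subsec:descent}).

It is also easy to see from \eqref{eq:sigma} that only the zero object has empty support. This leads in \S\ref{subsec:spc} to the next statement, which is Conjecture~1.3 of \cite{D} and, for trivial $G$, Theorem~1.2 there.

\begin{cor}\label{cor:spc}
The map $\rho\colon\Spc(\kcat^G)\to\Spec R(G)$ is a homeomorphism for every finite group~$G$.
\end{cor}

\begin{remark}
Later work has concentrated on the larger category generated by all the algebras $C(G/H)$. The spectrum of its compact objects was computed by Dell'Ambrogio and Meyer \cite{DMe} for $G$ of prime order, and by Dell'Ambrogio and Martos \cite{DMa} when all nontrivial elements have prime order. For arbitrary finite $G$, Barthel, Castellana, Heard, Naumann and Pol \cite[\S8]{BCHNP} stratify the $KU_G$-modules in genuine $G$-spectra by $\Spec R(G)$, and Bunke and D\"unzinger \cite{BD} identify the equivariant bootstrap class with modules over an equivariant $K$-theory spectrum. That route aims at stronger conclusions, and we claim no priority for Corollary~\ref{cor:spc}. It requires $\infty$-categorical enhancements, geometric fixed points and stratification theory. What we contribute is a direct proof within classical $KK$-theory.
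\end{remark}

\begin{remark}
The individual devices are not new. Restricting to a cyclic subgroup and decomposing a tensor product into copies of a residue field object is the strategy of \cite{D}, which builds on Segal \cite{SegR} and Phillips \cite{P}. The proofs of Lemma~\ref{lemma:moore} and Proposition~\ref{prop:kunneth} adapt the treatment of Koszul objects by Dell'Ambrogio and Stanley \cite[\S3]{DS}. The passage from cyclic to elementary to arbitrary groups in Proposition~\ref{prop:descent} follows a pattern familiar from Atiyah \cite{A} and from \cite{MNN}. Its second step extends a lemma of Izumi \cite[Lemma~4.4]{I} for groups of prime order, and its third is the standard calculation behind Brauer's induction theorem \cite[\S10]{Serre}.
\end{remark}

\begin{conv*}
We write $T$ for translation. Localizing subcategories are triangulated and closed under countable coproducts. Restriction functors are omitted from the notation, so that $K^H_*(X)$ makes sense for $X\in\KK^G$ and $H\leq G$.
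\end{conv*}

\section{Preliminaries}

\subsection{Equivariant $K$-theory}

We use three standard facts. Let $H$ be a finite group and $X\in\KK^H$.

\begin{itemize}
\item[(K1)] The category $\KK^H$ has countable coproducts, and $\otimes$ preserves them. Restriction functors are tensor triangulated and preserve them too. The functor $K^H_*=\KK^H_*(\unit,?)$ is homological, preserves countable coproducts, and takes values in countable $\Z/2$-graded $R(H)$-modules. It sends extensions of $H$-$\mathrm C^*$-algebras to six-term exact sequences, and $K^H_*(\unit)$ is $R(H)$ in degree zero. (See \cite{MN} and \cite[\S11]{Bl}.)

\item[(K2)] For $N\leq H$ there is an $R(H)$-linear isomorphism $K^H_*(C(H/N)\otimes X)\simeq K^N_*(X)$. There are additive maps $\res\colon K^H_*(X)\to K^N_*(X)$ and $\ind\colon K^N_*(X)\to K^H_*(X)$ with
\[
\ind(z\cdot\res a)=\Ind_N^H(z)\cdot a\qquad(z\in R(N),\ a\in K^H_*(X)).
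\]
(See \cite[\S\S2--4]{D14}.)

\item[(K3)] \emph{Bott periodicity.} Let $\C_\lambda$ be the complex line on which $H$ acts by a homomorphism $\lambda\colon H\to\C^\times$. There is an $R(H)$-linear isomorphism $K^H_*(X)\simeq K^H_*(C_0(\C_\lambda)\otimes X)$ whose composite with evaluation at $0\in\C_\lambda$ is multiplication by $1-\lambda$. (See \cite[\S5]{K} or \cite[\S20.3]{Bl}, and \cite[\S3]{SegK} for the value of the Bott class at the origin.)
\end{itemize}

\subsection{Generation, telescopes and coefficients}\label{subsec:formal}

By (K1), the categories $\tcat^G$ and $\kcat^G$ are closed under $\otimes$, and restriction sends $\tcat^G$ to $\tcat^H$. If $X\in\tcat^G$ and $K^G_*(X)=0$, then $X\simeq0$: the objects $Y$ with $\KK^G_*(Y,X)=0$ form a localizing subcategory which contains $\unit$, hence~$X$.

The \emph{telescope} of a sequence $X_0\to X_1\to\cdots$ is the cone of the endomorphism $\id-\mathrm{shift}$ of $\coprod_iX_i$. A homological functor $h$ to abelian groups that preserves countable coproducts sends it to $\varinjlim h(X_i)$.

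Let $u\colon\unit\to M_\ell$ be the canonical map (the identity if $\ell=0$).

\begin{lemma}\label{lemma:moore}
Let $\ell$ be zero or a prime, and $H\leq G$. Then $K^H_*(M_\ell)$ is $R(H)/\ell$ in degree zero, generated by $u$. Moreover, $\ell\cdot\id_{M_\ell\otimes A}=0$ for all $A\in\KK^H$.
\end{lemma}

\begin{proof}
We may assume $\ell>0$. Since $R(H)$ is torsion-free, the triangle $\unit\xrightarrow{\ell}\unit\xrightarrow{u}M_\ell\to T\unit$ gives the first claim. As $\KK^H(T\unit,M_\ell)=0$, the same triangle shows that $u^*\colon\KK^H(M_\ell,M_\ell)\to R(H)/\ell$ is injective. So $\ell\cdot\id_{M_\ell}=0$; now tensor with~$A$.
\end{proof}

\section{Equivariant $K$-theory at a prime ideal}

Throughout this section we fix $\fp\in\Spec R(G)$ and write $\ell:=\ell(\fp)$ and $M:=M_\ell$.

Let $\mathcal O:=\Z[e^{2\pi i/|G|}]$. Character values embed $R(G)$ in $\prod_{g\in G}\mathcal O$, a ring which is finite over $\Z$. By lying over, there are $g\in G$ and $\fP\in\Spec\mathcal O$ such that
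\[
\fp=\{\chi\in R(G)\mid\chi(g)\in\fP\}.
\]
We may assume that \emph{the order $n$ of $g$ is not in $\fP$}. This is automatic if $\ell=0$. If $\ell>0$, roots of unity of $\ell$-power order are congruent to $1$ modulo $\fP$, so replacing $g$ by its prime-to-$\ell$ part changes no character value modulo $\fP$. Put
\[
S:=\langle g\rangle,\qquad\fq:=\{\chi\in R(S)\mid\chi(g)\in\fP\},\qquad k:=R(S)_\fq/\ell .
\]
Then $\fp$ is the preimage of $\fq$ under restriction, and \emph{$k$ is a field}. Indeed, $R(S)\simeq\Z[x]/(x^n-1)$, so $k$ is a localization at a prime ideal of $\mathbb F[x]/(x^n-1)$, where $\mathbb F$ is the prime field of characteristic $\ell$. The latter ring is a product of fields because $n\neq0$ in~$\mathbb F$.

\subsection{The K\"unneth formula}\label{subsec:kunneth}

For $A\in\KK^S$, set
\[
F(A):=K^S_*(M\otimes A)_\fq .
\]
By Lemma~\ref{lemma:moore} this is a graded $k$-vector space, and $F(\unit)$ has basis~$u$.

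\begin{prop}\label{prop:kunneth}
For all $A,B\in\tcat^S$ we have $F(A\otimes B)\simeq F(A)\otimes_kF(B)$.
\end{prop}

\begin{proof}
The image of $K^S_*(M\otimes A)$ spans $F(A)$. So there are countably many morphisms $x_j\colon T^{d_j}\unit\to M\otimes A$ in $\KK^S$ whose classes form a basis. Since $\ell x_j=0$, each $x_j$ extends along $T^{d_j}u$ to $T^{d_j}M$. Together the extensions give a morphism
\[
\varphi\colon\coprod_jT^{d_j}M\longrightarrow M\otimes A,
\]
and $K^S_*(\varphi)_\fq$ is invertible, since it takes a basis to a basis. The objects $B$ for which $K^S_*(\varphi\otimes B)_\fq$ is invertible form a localizing subcategory containing $\unit$. For $B\in\tcat^S$ we therefore get $F(A\otimes B)\simeq\bigoplus_jF(T^{d_j}B)\simeq F(A)\otimes_kF(B)$.
\end{proof}

\subsection{Restriction to the cyclic subgroup}\label{subsec:descent}

\begin{prop}\label{prop:descent}
Let $X\in\tcat^G$ satisfy $\ell\cdot\id_X=0$. Then $K^G_*(X)_\fp=0$ if and only if $K^S_*(X)_\fq=0$.
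\end{prop}

\begin{proof}
Write $U:=R(G)\smallsetminus\fp$ and $W:=R(S)\smallsetminus\fq$.

\emph{Step 1: from $G$ to $S$.} Suppose that $K^G_*(X)_\fp=0$. Choose a sequence $s_1,s_2,\ldots$ in the countable set $U$ in which every element occurs infinitely often, and let $X'\in\tcat^G$ be the telescope of $X\xrightarrow{s_1}X\xrightarrow{s_2}\cdots$. Then $K^H_*(X')\simeq U^{-1}K^H_*(X)$ for every $H\leq G$. Taking $H=G$ shows that $X'\simeq0$. Taking $H=S$ then gives $U^{-1}K^S_*(X)=0$. Since $U$ restricts into $W$, it follows that $K^S_*(X)_\fq=0$.

\smallskip
For the converse, suppose that $K^S_*(X)_\fq=0$. Let $Q$ be a Sylow $\ell$-subgroup of the centralizer $C_G(g)$, with $Q:=1$ if $\ell=0$, and consider the subgroup $E:=SQ=S\times Q$. For each $Q'\leq Q$ we regard $R(S)$ as a subring of $R(S\times Q')$ by inflation. This is compatible with restriction.

\smallskip
\emph{Step 2: from $S$ to $E$.} We claim that $W^{-1}K^H_*(X)=0$ for every $H=S\times Q'$ with $Q'\leq Q$. For $Q'=1$ this is the hypothesis. Otherwise $Q'$ has a normal subgroup $Q''$ of index $\ell$, and by induction the claim holds for $N:=S\times Q''$. Choose $\lambda\colon H\to\C^\times$ with kernel $N$, and write
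\[
h(Y):=W^{-1}K^H_*(C_0(Y)\otimes X)
\]
for a second countable locally compact $H$-space $Y$. By (K2), $h(H/N\times\R^d)=0$ for all $d$. In $\C_\lambda\smallsetminus\{0\}$, the rays through the $\ell$-th roots of unity form a closed copy of $H/N\times\R$, and the sectors between them form a copy of $H/N\times\R^2$. By the six-term sequence, $h(\C_\lambda\smallsetminus\{0\})=0$, and so $h(\C_\lambda)\to h(\{0\})$ is bijective. By (K3), this means that $1-\lambda$ acts invertibly on $W^{-1}K^H_*(X)$. It also acts nilpotently, because $(1-\lambda)^\ell\equiv1-\lambda^\ell=0$ modulo $\ell$. This proves the claim.

\smallskip
\emph{Step 3: from $E$ to $G$.} Let $a\in K^G_*(X)$. By Step~2, some $y\in W$ annihilates $\res a\in K^E_*(X)$. By (K2),
\[
\Ind_E^G(\chi y)\cdot a=\ind(\chi y\cdot\res a)=0
\]
for each of the $n$ irreducible characters $\chi$ of $S$. It suffices to show that one of the elements $\Ind_E^G(\chi y)$ lies outside $\fp$. By orthogonality, the class function $\sum_\chi\chi(g^{-1})\,\chi y$ on $E$ takes the value $n\,y(g)$ on $gQ$ and vanishes elsewhere. The only conjugate of $g$ in $gQ$ is $g$ itself, since all other elements of $gQ$ have larger order. The formula for an induced class function therefore gives
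\[
\sum_\chi\chi(g^{-1})\,\Ind_E^G(\chi y)(g)=\frac{|C_G(g)|}{|E|}\,n\,y(g)=[C_G(g):Q]\;y(g).
\]
Neither factor on the right is in $\fP$. Hence $\Ind_E^G(\chi y)(g)\notin\fP$ for some $\chi$, as required.
\end{proof}

\section{The support and the spectrum}

\subsection{The support $\sigma_G$ and the section $f_G$}\label{subsec:proof}

Recall from \cite{B05} that $\Spc(\kcat^G)$ is the set of prime thick $\otimes$-ideals $\mathcal P\subsetneq\kcat^G$, with the sets $\supp(A)=\{\mathcal P\mid A\notin\mathcal P\}$ as a basis of closed subsets. The comparison map of \cite[\S5]{B10} is the continuous map given by $\rho(\mathcal P)=\{r\in R(G)\mid\cone(r)\notin\mathcal P\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each functor $K^G_*(M_{\ell(\fp)}\otimes\,?)_\fp$ is homological, is compatible with translation, and preserves countable coproducts. This gives (b), (c), (d) and~(f).\footnote{No other coproducts occur. If $\coprod_iA_i$ exists in $\tcat^G$, its finite subsums split off, so $\bigoplus_iK^G_*(A_i)$ embeds in a countable group. Hence only countably many $A_i$ are nonzero.}

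For (e), fix $\fp$. Proposition~\ref{prop:descent}, applied to $X=M\otimes A$, says that $\fp\in\sigma_G(A)$ if and only if $F(A)\neq0$. By Proposition~\ref{prop:kunneth}, $F(A\otimes B)\neq0$ if and only if both $F(A)$ and $F(B)$ are nonzero.

For (g), let $A\in\kcat^G$. Since $R(G)$ is noetherian, the objects with finitely generated $K^G_*$ form a thick subcategory, so $K^G_*(A)$ is finitely generated and has closed support. We must see that $\fp\notin\sigma_G(A)$ if and only if $K^G_*(A)_\fp=0$. If $\ell(\fp)=0$, this is the definition. Otherwise $\fp\notin\sigma_G(A)$ means that $\ell(\fp)\in\fp$ acts invertibly on $K^G_*(A)_\fp$, and Nakayama's lemma applies. This proves (g), and (a) is a special case.

By (a)--(e), $f_G(\fp):=\{A\in\kcat^G\mid\fp\notin\sigma_G(A)\}$ is a prime thick $\otimes$-ideal. The map $f_G$ is continuous because $f_G^{-1}(\supp A)=\sigma_G(A)$ is closed. Finally, let $r\in R(G)$. The module $K^G_*(\cone r)_\fp$ vanishes exactly when $r$ is a unit of $R(G)_\fp$, so (g) yields
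\begin{equation}\label{eq:cone}
\sigma_G(\cone r)=\{\fp\mid r\in\fp\}.
\end{equation}
Thus $\rho(f_G(\fp))=\{r\mid\fp\in\sigma_G(\cone r)\}=\fp$.
\end{proof}

\begin{remark}
Our $\sigma_G$ agrees with the support of \cite[\S6.1]{D}. Indeed, $S$ is the cyclic subgroup that Segal \cite{SegR} attaches to $\fp$, and the telescope that inverts $R(S)\smallsetminus\fq$ on $M$ is the residue field object of \cite{D}. So the condition used there reads $F(A)\neq0$.

The proof of (g) in the arXiv version of \cite{D} writes the complement of $\sigma_G(A)$ as a union of images of open sets under the maps $\Spec R(H)\to\Spec R(G)$, for $H$ cyclic. These maps need not be open (take $H=1$ and $G=\Z/2$), so a further argument seems to be needed at that point. Proposition~\ref{prop:descent} supplies one.
\end{remark}

\subsection{The spectrum of $\kcat^G$}\label{subsec:spc}

The proof of Theorem~\ref{thm:main} is complete. For the corollary we also use the standard fact that $\kcat^G$ is rigid, that is, each of its objects $B$ has a tensor dual $B^\vee\in\kcat^G$ (see \cite[App.~A]{HPS} and \cite[\S5.1]{D}). Part (b) of the next lemma is a version of the usual passage from nilpotence to thick ideals, as in \cite[\S3]{T}.

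\begin{lemma}\label{lemma:detect}
\begin{itemize}
\item[(a)] If $X\in\tcat^G$ and $\sigma_G(X)=\emptyset$, then $X\simeq0$.
\item[(b)] If $A,B\in\kcat^G$ and $\sigma_G(A)\subset\sigma_G(B)$, then $A$ lies in the thick $\otimes$-ideal $\mathcal J\subset\kcat^G$ generated by~$B$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For a prime number $\ell$, the module $K^G_*(M_\ell\otimes X)$ is annihilated by $\ell$ and vanishes at all primes containing $\ell$, so it is zero. Thus every $\ell$ acts invertibly on $K^G_*(X)$, which is therefore a $\Q\otimes R(G)$-module. The primes of this ring correspond to the $\fp$ with $\ell(\fp)=0$, and $K^G_*(X)$ vanishes at all of them. So $K^G_*(X)=0$, and $X\simeq0$ by \S\ref{subsec:formal}.

(b) Complete the evaluation map to an exact triangle $B^\vee\otimes B\to\unit\xrightarrow{\xi}C\to T(B^\vee\otimes B)$. After tensoring with $B$ the evaluation is split epic, so $B\otimes\xi=0$. Let $Y$ be the telescope of $\unit\to C\to C^{\otimes2}\to\cdots$, with maps $\xi\otimes\id$. Then $B\otimes Y\simeq0$, whence
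\[
\sigma_G(A\otimes Y)=\sigma_G(A)\cap\sigma_G(Y)\subset\sigma_G(B)\cap\sigma_G(Y)=\emptyset
\]
and $A\otimes Y\simeq0$ by (a). Since $A\in\kcat^G$, the functor $\KK^G(A,?)$ preserves countable coproducts, so $\varinjlim_m\KK^G(A,A\otimes C^{\otimes m})=0$. Looking at $\id_A$, we find an $m$ with $A\otimes\xi^{\otimes m}=0$. Then $TA$ is a retract of $A\otimes\cone(\xi^{\otimes m})$. This object lies in $\mathcal J$ by the octahedral axiom, because $\cone(\xi)\in\mathcal J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spc}]
It remains to show that $f_G(\rho(\mathcal P))=\mathcal P$ for every prime $\mathcal P$. Given $A\in\kcat^G$, write $\sigma_G(A)=V(r_1,\ldots,r_m)$. By (e) and \eqref{eq:cone} this is also the support of $\bigotimes_i\cone(r_i)$, so the two objects generate the same thick $\otimes$-ideal. Therefore
\[
A\in\mathcal P\iff\text{some }\cone(r_i)\in\mathcal P\iff\text{some }r_i\notin\rho(\mathcal P)\iff\rho(\mathcal P)\notin\sigma_G(A).\qedhere
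\]
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lemma:detect}(b) uses only that compact objects are rigid, that exactly the zero objects have empty support, and the tensor formula with one compact factor. So it also proves the abstract criterion \cite[Thm.\ 1.5]{D}, without Bousfield localization. In that setting the supports of compact objects are compact and open in the constructible topology. If $A$ is compact and $\sigma(A)$ is covered by supports of objects of a thick $\otimes$-ideal $\mathcal J$ of compact objects, then $\sigma(A)\subset\sigma(B)$ for a finite sum $B$ of them, and so $A\in\mathcal J$. Together with the realization axiom (S8) of that theorem, this says that $\sigma$ is classifying.
\end{remark}

\end{document}
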